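\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\newcommand{\Ex}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\cD}{\mathcal D}
\newcommand{\de}{\,\mathrm d}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{\textsc{False Alarms and the Race to Ruin}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a race in a dangerous technology in which firms can pause and secretly resume. If audits yield only statistical evidence, then under every mediator and in every Nash equilibrium the frontier eventually reaches the point where unmonitored firms could stop. Disaster can be certain even for a technology that a monopolist would not develop. Accurate audits buy time, and we determine how much: with normal errors of size $\sigma$, the best agreement lasts for a time of order $\sigma^{-1}\sqrt{\log(1/\sigma)}$. With good enough audits, either conclusive evidence or voluntary fines can make a pause permanent, at any positive level of trust.
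\end{abstract}

\section{Introduction}

Plans to pause frontier AI rest on verification. The AI Futures Project's ``Plan A,'' for example, would halt development for five years and have inspectors check that nobody resumes in secret \citep[see][]{gan}. But inspectors make mistakes, and a firm that resumes after a mistaken report cannot later unlearn what it discovers. Can rivals keep a pause in force with fallible audits? For how long? And what would make it last?

\citet{fk1} model such a race with two firms whose decisions to stop are final. Under perfect monitoring the frontier never passes a threshold $\tau^R$, and rapid monitoring nearly preserves this ceiling. They observe that if firms could resume, the threat of doing so could support stopping below $\tau^R$. \citet{fk2} study such threats in a related model in which capabilities are observed exactly, at once or after a lag. In neither model can a firm be wrongly accused.

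We keep the payoffs of the first model, allow any number of firms to pause and resume, and let audits err. We also let a mediator conceal reports, pool them over time, collect messages and give confidential advice. Our impossibility results cover every such arrangement and every Nash equilibrium, including those in mixed and private strategies.

Our first result is that statistical evidence cannot hold the frontier back forever. However frequent and accurate the audits, the frontier almost surely reaches $\tau^R$ in the limit, so the ceiling becomes a floor. Firms known to be rational can stop at that point with no monitoring at all. Monitoring therefore leaves the lowest attainable probability of eventual disaster unchanged. If firms just behind the leader generate even a little risk, the floor jumps: it is computed as though the hazard were divided by the number of firms. The floor can then be infinite, and disaster certain, although a monopolist would never have started.

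Our second result measures the time that accuracy buys. Consider the least false-alarm rate $\phi$ at which an audit still deters a marginal violation. Up to constants, the lowest attainable probability of disaster by a distant date $H$ is $\min\{1,H\phi\}$. A simple trigger agreement attains this order, and no mediator can improve on it. For normal errors of size $\sigma$, standard testing bounds might suggest that a pause could last for a time exponential in $1/\sigma^2$. The true order is $\sigma^{-1}\sqrt{\log(1/\sigma)}$. Doubling the life of an agreement takes roughly a halving of the error.

Our third result gives two ways to make a pause permanent. One is evidence that never implicates a compliant firm. The other is to let a suspected firm pay a fine, which nobody needs the power to collect. Both work for any positive prior that rivals are rational, provided audits are good enough. This contrasts with final stopping, where low trust leads to ruin at every speed of monitoring.

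\section{Related Literature}

\paragraph{AI races and arms control.}
\citet{abs} study a static race in which developers trade safety for speed. The closest papers are \citet{fk1}, from which we take the payoffs and the treatment of trust, and \citet{fk2}, which characterizes when two firms can keep pace with a moving safety threshold. In \citet{gan} an agreement expires because growth in compute shortens the time available to answer a truthful finding. Our agreements fail in an unchanging environment. Imperfect verification is an old theme in the study of arms control \citep{dr,cv}.

\paragraph{Imperfect monitoring.}
That noise forces punishment on the equilibrium path goes back to \citet{gp}, whose trigger strategies we adapt. \citet{mirrlees} shows the value of tail tests, and \citet{amp} that of withholding signals. \citet{sw1,sw2} bound incentives in mediated repeated games by monitoring precision and the variability of payoffs, and our key inequality is in the same spirit. The idea that continuation values converge, so that incentives must fade, appears in \citet{tw} and \citet{cms}. What is new here is a bound on the duration of cooperation, tight in order, for a game in which deviations permanently change a hidden state. Folk theorems for stochastic games \citep{fy,hstv} do not apply, because our state never returns.

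\paragraph{Irreversibility and coordination.}
\citet{ft} support early stopping by threats to resume investment. In \citet{lt} it is cooperation that is irreversible, and \citet{gueron} shows that noise then destroys gradual cooperation from the outset. Here defection is irreversible, and cooperation can last a long time. Our division of the hazard by the number of firms parallels the selection by noise in static minimum-effort games \citep{cg,agh}, and our focus on the hindmost firm follows the logic of \citet{mr}. The use of self-enforcing payments comes from \citet{levin} and \citet{gk}, and that of small initial stakes to overcome distrust from \citet{watson}.

\section{Baseline Model}

\paragraph{Time and technology.}
There are $n\ge2$ firms and time is continuous. Firm $i$'s technology starts at $x_i(0)=0$ and grows at a speed $\dot x_i\in[0,1]$ of its choosing. The frontier is $X=\max_i x_i$. Each firm is independently \emph{rational} with probability $p\in(0,1]$. Otherwise it is \emph{crazy} and always has speed one. Types are private, and we call $p$ the level of trust.

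\paragraph{Disaster risk.}
Let $\lambda$ be a hazard function and $\Lambda(s)=\int_0^s\lambda$. The probability of reaching the profile $x$ without disaster is
\[
S(x)=e^{-\Lambda(X)}\quad\text{if }\eta=0,
\qquad
S(x)=\Big(\frac1n\sum_j e^{\Lambda(x_j)/\eta}\Big)^{-\eta}\quad\text{if }\eta\in(0,1].
\]
The case $\eta=0$ is that of \citet{fk1}. A positive $\eta$ gives firms near the frontier a share of the risk, as in the profile effects they discuss. On the diagonal $S$ does not depend on $\eta$, and in general
\begin{equation}\label{eq:S}
e^{-\Lambda(X)}\le S(x)\le\min\big\{n^\eta e^{-\Lambda(X)},\ e^{-\Lambda(X)/n},\ e^{-\Lambda(\min_jx_j)}\big\}.
\end{equation}
The middle bound follows from the inequality of arithmetic and geometric means. A small $\eta$ is thus a uniformly small change to the model.

An advance by firm $i$ lowers $\log S$ at rate $w_i(x)\lambda(x_i)$. If $\eta=0$, then $w_i$ is the indicator of $x_i=X$. If $\eta>0$, the weights $w_i$ are proportional to $e^{\Lambda(x_i)/\eta}$ and sum to one. Their common value on the diagonal is
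\[
\bar w=1\ \text{ if }\eta=0,\qquad \bar w=1/n\ \text{ if }\eta>0.
\]

\paragraph{Flow payoffs.}
Until disaster, firm $i$ earns $\pi_i(x)=\pi(x_i,x_{-i})$, where $\pi$ is symmetric in the rivals. Afterwards it earns nothing. We let $x(t)$ denote the path that would be followed if no disaster occurred, and put $f_i=S\pi_i$. A rational firm with discount rate $r>0$ maximizes
\[
U_i=\Ex\int_0^\infty re^{-rt}f_i(x(t))\de t .
\]
We write $D_j$ for the derivative in $x_j$ and $D_j^+$ for the right derivative. The $j$th unit vector is $e_j$ and $\one$ is a vector of ones.

\begin{assumption}\label{ass:1}
The following hold throughout.
\begin{itemize}
\item[(i)] \textbf{Hazard}: $\lambda$ is positive, nondecreasing and continuously differentiable.
\item[(ii)] \textbf{Regularity}: $\pi$ is positive and continuously differentiable. For some $L$, $0<D_i\log\pi_i\le L$ and $-L\le D_j\log\pi_i\le0$ for $j\ne i$.
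\item[(iii)] \textbf{Log-supermodularity}: $D_i\log\pi_i$ is nondecreasing in $x_{-i}$.
\item[(iv)] \textbf{Single-crossing}: for each $u$, $D_i\log\pi(s,u\one)-\bar w\lambda(s)$ is nonincreasing in $s\ge u$.
\item[(v)] \textbf{Integrability}: $\int_0^\infty e^{-rt}\bar f(t)\de t<\infty$, where $\bar f(t)=n\sup_{s\le t}e^{-\Lambda(s)}\pi(s,\zero)$.
\end{itemize}
\end{assumption}

These adapt the assumptions of \citet{fk1}. We have added a positive hazard and bounded log-derivatives, which hold in all of their examples.

\paragraph{Audits and institutions.}
Audits occur at dates $t_l=l\Delta$, $l=1,2,\dots$, where $\Delta>0$. Audit $l$ draws a signal $y_l$ from a distribution $P_{x(t_l)}$, independently of everything else given $x(t_l)$. An \emph{institution} observes the signals. At date zero and after each audit it exchanges private messages with the firms according to an arbitrary, possibly random, rule. It has no other powers. Public monitoring, private monitoring and cheap talk are special cases.

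A firm observes its own technology and messages, and whether disaster has occurred. As in the imperfect-monitoring model of \citet{fk1}, it cannot read its rivals' technologies off its profits. Noisy information from profits can be included in $y_l$.

An \emph{equilibrium} is a Bayes--Nash equilibrium under some institution (Appendix~\ref{app:B}). Let $\Pr^*$ and $\Ex^*$ condition on all firms being rational. Our object of study is
\[
R(H)=1-\Ex^*[S(x(H))],
\]
the probability that rational firms cause a disaster by date $H$. The \emph{probability of ruin} is $R(\infty)=\lim_{H\to\infty}R(H)$.

\paragraph{The floor.}
Define
\[
\tau^F=\inf\{s\ge0:\ D_i\log\pi(s,s\one)\le\bar w\lambda(s)\}\in[0,\infty].
\]
This is the first level at which a firm tied with frozen rivals gains nothing at the margin from advancing. When $\eta=0$ it is the ceiling $\tau^R$ of \citet[Lemma~1]{fk1}. When $\eta>0$ it is that ceiling computed with the hazard $\lambda/n$.

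\section{Statistical Evidence}

A \emph{test} is a measurable function $a$ from signals to $[0,1]$, read as the probability of raising an alarm. Write $P_xa=\int a\de P_x$. The \emph{sensitivity} of monitoring at false-alarm rate $q\in(0,1]$ is
\[
\cD(q)=\sup\Big\{\limsup_{h\downarrow0}\frac{|P_{x+he_i}a-P_xa|}{h}\ :\ \text{all }i,\ x\text{ and tests }a\text{ with }P_xa\le q\Big\}.
\]

\begin{definition}[Statistical evidence]
Monitoring is \emph{Lipschitz} if $x\mapsto P_x$ is Lipschitz in total variation. It is \emph{statistical} if it is Lipschitz and $\cD(q)\to0$ as $q\to0$.
\end{definition}

In words, a test that almost never accuses a compliant firm barely responds to a small violation. This holds if the signal is differentiable in quadratic mean in each $x_i$ with Fisher information at most $\mathcal I$, since Cauchy--Schwarz then gives $\cD(q)\le\sqrt{\mathcal Iq}$.

\begin{theorem}[The ceiling becomes a floor]\label{thm:floor}\leavevmode
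\begin{itemize}
\item[(i)] Suppose monitoring is statistical. In every equilibrium, $\Pr^*$-almost surely, either $X(t)\to\infty$ or every firm's technology has a limit of at least $\tau^F$. Hence
\[
R(\infty)\ge1-e^{-\Lambda(\tau^F)},
\]
and ruin is certain if $\tau^F=\infty$.
\item[(ii)] If $p=1$, this bound is attained by an equilibrium that ignores all signals, namely $x_i(t)=\min\{t,\tau^F\}$.
\end{itemize}
\end{theorem}

Below the floor some firm gains from a small secret advance. To deter it, the firm's future payoffs must respond to audits. With statistical evidence they must then move on the equilibrium path as well. But payoffs can be moved only by advancing someone's technology, and advances cannot be undone. Enforcement therefore uses up the distance to the floor.

\begin{example}[Exponential race]\label{ex:exp}
Let $\pi_i(x)=\exp(\alpha x_i-\beta\bar x_{-i})$, where $\alpha,\beta>0$ and $\bar x_{-i}$ is the rivals' average technology. Let the hazard be a constant $\lambda>\alpha$. A monopolist facing this hazard would not advance. In the perfectly monitored game of \citet{fk1}, both firms stop at once in every subgame-perfect equilibrium.

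Now take any $\eta>0$ and any statistical monitoring. If $n\alpha\le\lambda$, then $\tau^F=0$, and firms known to be rational can pause forever. If $n\alpha>\lambda$, then $\tau^F=\infty$ and \emph{every equilibrium ends in disaster with probability one}. Patience, trust and accuracy do not affect this conclusion. For their parameters $\alpha=1/2$ and $\lambda=1$, three firms suffice.
\end{example}

Theorem~\ref{thm:floor} follows from an inequality that also governs how quickly the floor is reached.

\begin{proposition}[False-alarm inequality]\label{prop:FA}
Fix $0\le z_0<\tau^F$ and $0\le z_1<\infty$. There are $c_0,C_0>0$ such that, for every Lipschitz monitoring technology, every equilibrium, every $H\ge1$ and every $q$ with $\cD(q)\le1$,
\[
\Pr^*\Big(\min_ix_i(H)\le z_0,\ X(H)\le z_1\Big)
\le C_0\Big[\cD(q)+\frac{R(H)+e^{-c_0H}}{qH}\Big].
\tag{FA}
\]
The constants depend only on $n,\pi,\lambda,r,\Delta,p,\bar w,z_0$ and $z_1$.
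\end{proposition}

In particular, the constants do not deteriorate as $\eta\downarrow0$. The proof, in Appendix~\ref{app:A}, has to handle two difficulties. First, the leader may not want to advance, and a firm need not know whether it leads. We find weights, each depending only on a firm's own technology, under which the firms' total gain from advancing is never negative. Second, a secret advance affects every later audit. We bound its total effect through the variation of the firm's flow payoff, which is finite below any fixed level of its own technology.

\begin{proof}[Proof of Theorem~\ref{thm:floor}]
(i) We may assume $\tau^F>0$. Paths are nondecreasing, so the event $\{\min_ix_i(\infty)\le z_0,\ X(\infty)\le z_1\}$ is contained in the event in (FA) for every $H$. Letting $H\to\infty$ and then $q\to0$ shows that it is null. Now let $z_0\uparrow\tau^F$ and $z_1\uparrow\infty$ along sequences. The bound on $R(\infty)$ follows from \eqref{eq:S}.

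(ii) At date $t$ the rivals are at $u=\min\{t,\tau^F\}$ whatever firm $i$ does, and firm $i$ is at some $s\le t$. For $s<u$ we have $w_i\le\bar w$, so log-supermodularity gives
\[
D_i^+\log f_i\ge D_i\log\pi(s,s\one)-\bar w\lambda(s)>0 .
\]
Levels $s>u$ are feasible only if $u=\tau^F$. There $w_i\ge\bar w$, so single-crossing gives $D_i^+\log f_i\le0$. Thus $s=u$ maximizes the flow payoff at every date.
\end{proof}

\begin{corollary}[Fisher information bounds delay]
For every $\varepsilon>0$ there is $C$ such that, if each audit has Fisher information at most $\mathcal I$, every equilibrium has $R(H)\ge1-e^{-\Lambda(\tau^F)}-\varepsilon$ for all $H\ge C(1+\mathcal I)$.
\end{corollary}

\begin{proof}
Assume $\tau^F>0$. By \eqref{eq:S}, we can choose $z_0,z_1$ so that $S\le e^{-\Lambda(\tau^F)}+\varepsilon/2$ outside the event in (FA). Take $q=c^2/(1+\mathcal I)$ with $c\le1$. The event then has probability at most $C_0[c+2/(qH)]$, which is below $\varepsilon/2$ for $c$ small and $C$ large.
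\end{proof}

\section{Buying Time}

A temporary pause is valuable if it outlasts the search for a safe technology. We now determine how long one can be. Suppose an audit reports $x_i+\sigma\xi_i$ for each firm $i$. The errors are independent, with a symmetric log-concave density $g$ and distribution function $G$. In this section $g$ is continuous on $\mathbb R$. For $0<s<g(0)$ define the increasing function
\[
\phi(s)=1-G(k),\qquad\text{where }k>0\text{ solves }g(k)=s .
\]
Thus $\phi(\sigma)$ is the false-alarm rate of the threshold test whose alarm probability rises one for one with a marginal violation. Our constructions use one more assumption.

\begin{assumption}\label{ass:2}
(i) Either $\eta=0$ or $\tau^F=\infty$. (ii) A joint pause is better than a joint race: $\pi_i(\zero)>V_R:=\int_0^\infty re^{-rt}f_i(t\one)\de t$.
\end{assumption}

Part (i) makes racing forever a credible threat. When $p=1$, the weak form of (ii) is necessary for a permanent pause, because racing guarantees $V_R$. Both parts hold in Example~\ref{ex:exp} if $\eta=0$ or $n\alpha>\lambda$.

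\begin{theorem}[The life of the best agreement]\label{thm:rate}
Suppose $\tau^F>0$. There are constants $c,C>0$, independent of $\sigma$ and $H$, such that the following hold for all small $\sigma$.
\begin{itemize}
\item[(i)] Every equilibrium satisfies
\[
R(H)\ge c\min\{1,\ H\phi(c\sigma)\}\qquad\text{for all }H\ge C\log\big(1/\phi(c\sigma)\big).
\]
\item[(ii)] Suppose Assumption~\ref{ass:2} holds and $\Delta\le\bar\Delta$, where $\bar\Delta>0$ depends only on payoffs and trust. Then some perfect Bayesian equilibrium satisfies
\[
R(H)\le C\min\{1,\ H\phi(C\sigma)\}\qquad\text{for all }H.
\]
\end{itemize}
\end{theorem}

Up to constant factors in time and accuracy, risk can therefore be kept small for a time $1/\phi(\sigma)$ and no longer. Table~\ref{tab:life} evaluates this horizon.

\begin{table}[ht]\centering
\begin{tabular}{ll}\toprule
Error distribution & Order of the longest pause\\\midrule
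Logistic or Laplace & $\sigma^{-1}$\\
Normal & $\sigma^{-1}\sqrt{\log(1/\sigma)}$\\
Density proportional to $(1-|\xi|)^m$ on $[-1,1]$, $m>0$ & $\sigma^{-1-1/m}$\\
Uniform (Theorem~\ref{thm:perm}) & $\infty$\\\bottomrule
\end{tabular}
\caption{What accuracy buys as $\sigma\to0$}\label{tab:life}
\end{table}

Why not make false alarms very rare by setting a generous threshold $k\sigma$? Such a threshold is also rarely crossed by a firm that advances a little. Firms creep toward it until the marginal probability of an alarm, $g(k)/\sigma$, is of order one. The third row of the table shows that even bounded errors need not escape this problem.

\paragraph{Two agreements.}
Suppose each audit \emph{flags} firm $i$ with probability $\chi(x_i)$, independently across firms. The function $\chi$ is nondecreasing, and continuous on $(0,\infty)$. Call this a \emph{$(q,K)$-screen} if
\[
\chi(0)=q\qquad\text{and}\qquad\chi(h)\ge q+Kh\ \text{ for }h\in[0,\Delta].
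\]
After each audit the institution tells each firm its own flag, and then announces whether the agreement stands or has collapsed. Rational firms pause while it stands. After a collapse they race forever, and the institution says nothing more.

The \emph{trigger agreement} collapses at the first flag. In the \emph{fine agreement}, which we use in Section~\ref{sec:perm}, a flagged firm may pay a fine $F$ before the announcement, and the agreement collapses only if a flagged firm does not pay. The institution observes payments, and no firm receives them. Paying at $t_l$ subtracts $e^{-rt_l}S(x(t_l))F$ from the firm's payoff. Rational firms pay when flagged, and crazy firms are assumed never to pay.

\begin{proposition}[Self-enforcing agreements]\label{prop:agree}
Under Assumption~\ref{ass:2} there are $K,F>0$, depending only on payoffs and trust, with the following property. Suppose $\Delta\le\bar\Delta:=1/(2K)$ and a $(q,K)$-screen is available with $q\le p^{n-1}r\Delta/(4n)$. Then the trigger agreement is the outcome of a perfect Bayesian equilibrium. If $\lambda$ is bounded, so is the fine agreement.
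\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
(i) The density $g$ is absolutely continuous with $\int|g'|=2g(0)$, so monitoring is Lipschitz. Let $\bar a(\xi)$ be the mean of a test $a$ given $\xi_i=\xi$. The derivative of $P_xa$ in $x_i$ is $-\sigma^{-1}\int\bar ag'$. The score $-g'/g$ is odd and nondecreasing. By the Neyman--Pearson lemma, subject to $\int\bar ag\le1-G(k)$ the quantity $|\int\bar ag'|$ is therefore largest for a one-sided tail test, where it equals $g(k)$. Hence
\[
\cD(\phi(s))=s/\sigma .
\]
In particular, monitoring is statistical.

Apply (FA) with $z_0=z_1\in(0,\tau^F)$, $q=\phi(c\sigma)$ and $c\le\min\{1,1/(4C_0)\}$. By \eqref{eq:S}, $\Pr^*(X(H)>z_0)\le C'R(H)$, where $1/C'=1-e^{-\Lambda(z_0)/n}$. Since $q\le1/2$, we can choose $C$ so that $H\ge C\log(1/q)$ implies both $H\ge1$ and $C_0e^{-c_0H}/q\le1/4$. Then
\[
R(H)\Big(C'+\frac{C_0}{qH}\Big)\ge\frac12 .
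\]
This gives (i) after reducing $c$, which only weakens the claim.

(ii) Flag a firm if its report exceeds $k\sigma$, where $g(k)=K\sigma$. Then $q=\phi(K\sigma)$, which tends to zero with $\sigma$. Since $g\ge g(k)$ on $[-k,k]$, we have $\chi(h)\ge q+Kh$ for $h\le2k\sigma$. For larger $h$, $\chi(h)\ge1-q\ge q+K\Delta$ once $q\le1/4$. So Proposition~\ref{prop:agree} applies for small $\sigma$. Rational firms move by date $H$ only if one of them has been flagged, which has probability at most $nqH/\Delta$.
\end{proof}

\begin{example}[Waiting for a safety breakthrough]
Continue Example~\ref{ex:exp} with $\eta>0$, $n\alpha>\lambda$, $r>\alpha-\beta$, normal errors and frequent audits. Suppose a public breakthrough arrives at Poisson rate $\nu\le1$ and removes the danger, after which all firms race. The game before the breakthrough is our model with discount rate $r+\nu$, and our constants can be chosen uniformly over these rates. The probability of ruin is $\int_0^\infty\nu e^{-\nu H}R(H)\de H$, which is at least $R(1/\nu)/e$. By Theorem~\ref{thm:rate}, if $1/\nu$ exceeds a large multiple of $\log(1/\sigma)$, its lowest attainable value has order
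\[
\min\Big\{1,\ \frac{\sigma}{\nu\sqrt{\log(1/\sigma)}}\Big\}.
\]
When this is small, its order depends on audit error and on the speed of safety research almost entirely through their ratio.
\end{example}

\section{Permanent Pauses}\label{sec:perm}

Theorem~\ref{thm:floor} rests on two features of the model: deterrence requires false alarms, and the only available response is irreversible. Removing either one is enough.

\begin{theorem}[Conclusive evidence or voluntary fines]\label{thm:perm}
Fix any trust $p\in(0,1]$. Suppose Assumption~\ref{ass:2} holds and $\Delta\le\bar\Delta$. In each of the following cases there is a perfect Bayesian equilibrium with $R(\infty)=0$.
\begin{itemize}
\item[(i)] \emph{Conclusive evidence.} A $(0,K)$-screen is available. This is so if each audit independently exposes any firm that has advanced with probability at least $K\Delta$, and never exposes one that has not. It is also so if errors have a discontinuous symmetric log-concave density and $\sigma$ is small.
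\item[(ii)] \emph{Voluntary fines.} Firms can pay fines, $\lambda$ is bounded, errors have any symmetric log-concave density, and $\sigma$ is small.
\end{itemize}
\end{theorem}

\begin{proof}
When all firms are rational, the trigger agreement with $q=0$ never collapses, and neither does the fine agreement. It remains to supply the screens for Proposition~\ref{prop:agree}. The first example in (i) is immediate. A discontinuous $g$ has bounded support $[-k,k]$ with $g(k-)>0$. Flagging reports above $k\sigma$ gives $\chi(0)=0$ and $\chi(h)\ge\min\{1,g(k-)h/\sigma\}$, which is a $(0,K)$-screen for small $\sigma$. For continuous $g$, use the screen in the proof of Theorem~\ref{thm:rate}(ii).
\end{proof}

Fines work because a refusal to pay is observed without error. Statistical evidence then triggers only a payment, and the race is reserved for an event that never occurs among compliant firms. In Example~\ref{ex:exp} with $\eta>0$, $n\alpha>\lambda$ and frequent, accurate normal audits, allowing fines moves the lowest attainable probability of ruin from one to zero.

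Trust matters here only through $K$ and $F$ and the required quality of audits. A firm that pauses beside a crazy rival loses ground only until the rival is flagged. When stopping is final the same mistake is permanent, which is why \citet{fk1} find a level of trust below which no speed of monitoring helps.

\section{Conclusion}

When firms can resume development and evidence is statistical, threats to race postpone the floor but cannot lower it. The delay is governed by the false-alarm rate needed to deter small violations. A lasting pause below the floor calls for conclusive evidence, or for a sanction that does not itself advance the technology.

\paragraph{Pacing.}
Theorem~\ref{thm:rate}(i) and \eqref{eq:S} imply that no equilibrium keeps rational firms under a speed limit $X(t)\le vt$ if $v$ is below a constant multiple of $\phi(c\sigma)$. This suggests that noise imposes a minimum rate of safety progress in the model of \citet{fk2}. Risk in that model persists during a pause, so our theorems do not cover it.

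\paragraph{Sharpness and selection.}
The two bounds in Theorem~\ref{thm:rate} match in order, but we have not identified the best constant or its dependence on $\Delta$. The positive results show that good equilibria exist. Under Assumption~\ref{ass:2}, racing forever remains an equilibrium too.

\begin{thebibliography}{99}\small
\bibitem[Abreu et~al.(1991)]{amp} Abreu, D., P. Milgrom and D. Pearce (1991). Information and timing in repeated partnerships. \emph{Econometrica} 59.
\bibitem[Anderson et~al.(2001)]{agh} Anderson, S., J. Goeree and C. Holt (2001). Minimum-effort coordination games: Stochastic potential and logit equilibrium. \emph{Games and Economic Behavior} 34.
\bibitem[Armstrong et~al.(2016)]{abs} Armstrong, S., N. Bostrom and C. Shulman (2016). Racing to the precipice. \emph{AI \& Society} 31.
\bibitem[Carlsson and Ganslandt(1998)]{cg} Carlsson, H. and M. Ganslandt (1998). Noisy equilibrium selection in coordination games. \emph{Economics Letters} 60.
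\bibitem[Coe and Vaynman(2020)]{cv} Coe, A. and J. Vaynman (2020). Why arms control is so rare. \emph{American Political Science Review} 114.
\bibitem[Cripps et~al.(2004)]{cms} Cripps, M., G. Mailath and L. Samuelson (2004). Imperfect monitoring and impermanent reputations. \emph{Econometrica} 72.
\bibitem[Downs and Rocke(1990)]{dr} Downs, G. and D. Rocke (1990). \emph{Tacit Bargaining, Arms Races, and Arms Control}. University of Michigan Press.
\bibitem[Fudenberg and Koh(2026a)]{fk1} Fudenberg, D. and A. Koh (2026a). Racing to ruin. arXiv:2607.27638.
\bibitem[Fudenberg and Koh(2026b)]{fk2} Fudenberg, D. and A. Koh (2026b). Cooperating against catastrophe. arXiv:2609.28291.
\bibitem[Fudenberg and Tirole(1983)]{ft} Fudenberg, D. and J. Tirole (1983). Capital as a commitment. \emph{Journal of Economic Theory} 31.
\bibitem[Fudenberg and Yamamoto(2011)]{fy} Fudenberg, D. and Y. Yamamoto (2011). The folk theorem for irreducible stochastic games with imperfect public monitoring. \emph{Journal of Economic Theory} 146.
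\bibitem[Gan(2026)]{gan} Gan, L. (2026). Agreements have a clock: Compute growth and the verification of AI restraint. arXiv:2611.04272.
\bibitem[Goldl\"ucke and Kranz(2012)]{gk} Goldl\"ucke, S. and S. Kranz (2012). Infinitely repeated games with public monitoring and monetary transfers. \emph{Journal of Economic Theory} 147.
\bibitem[Green and Porter(1984)]{gp} Green, E. and R. Porter (1984). Noncooperative collusion under imperfect price information. \emph{Econometrica} 52.
\bibitem[Gu\'eron(2015)]{gueron} Gu\'eron, Y. (2015). Failure of gradualism under imperfect monitoring. \emph{Journal of Economic Theory} 157.
\bibitem[H\"orner et~al.(2011)]{hstv} H\"orner, J., T. Sugaya, S. Takahashi and N. Vieille (2011). Recursive methods in discounted stochastic games. \emph{Econometrica} 79.
\bibitem[Levin(2003)]{levin} Levin, J. (2003). Relational incentive contracts. \emph{American Economic Review} 93.
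\bibitem[Lockwood and Thomas(2002)]{lt} Lockwood, B. and J. Thomas (2002). Gradualism and irreversibility. \emph{Review of Economic Studies} 69.
\bibitem[Milgrom and Roberts(1990)]{mr} Milgrom, P. and J. Roberts (1990). Rationalizability, learning, and equilibrium in games with strategic complementarities. \emph{Econometrica} 58.
\bibitem[Mirrlees(1999)]{mirrlees} Mirrlees, J. (1999). The theory of moral hazard and unobservable behaviour: Part I. \emph{Review of Economic Studies} 66.
\bibitem[Sugaya and Wolitzky(2023)]{sw1} Sugaya, T. and A. Wolitzky (2023). Monitoring versus discounting in repeated games. \emph{Econometrica} 91.
\bibitem[Sugaya and Wolitzky(2025)]{sw2} Sugaya, T. and A. Wolitzky (2025). Non-recursive dynamic incentives: A rate of convergence approach. Working paper.
\bibitem[Thomas and Worrall(1990)]{tw} Thomas, J. and T. Worrall (1990). Income fluctuation and asymmetric information. \emph{Journal of Economic Theory} 51.
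\bibitem[Watson(1999)]{watson} Watson, J. (1999). Starting small and renegotiation. \emph{Journal of Economic Theory} 85.
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app:A}

\paragraph{Technical lemmas.}
The function $f_i$ is nonincreasing in $x_{-i}$. Assumption~\ref{ass:1} and \eqref{eq:S} give
\begin{gather}
D_i^+f_i=f_i\,[D_i\log\pi_i-w_i\lambda(x_i)],\qquad f_i(x+he_i)\le e^{Lh}f_i(x)\quad(h\ge0),\label{eq:slope}\\
f_i(x)\le\bar f(x_i)\,e^{-\lambda(0)(X-x_i)}.\label{eq:env}
\end{gather}
Also $\int_0^\infty e^{-rt}\bar f(s+t)\de t<\infty$ for each $s$. Hence payoffs are bounded, and the payoff earned after a late date is small uniformly over paths.

Until the end of the proof of Proposition~\ref{prop:FA}, fix $z\in(z_0,\tau^F)$. The letters $c,C$ denote positive constants that may change from line to line and depend only on the quantities listed in that proposition. On $\{x_i\le z+1\}$, both $f_i$ and $|D_i^+f_i|$ are at most $C$, whatever the rivals' technologies.

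\begin{lemma}[Total temptation]\label{lem:tempt}
There are $M,\gamma>0$ such that, with $\mu(s)=e^{-Ms}(z-s)^+$ and $\Gamma(x)=\max_i\mu(x_i)f_i(x)$,
\[
\sum_i\mu(x_i)D_i^+f_i(x)\ge\gamma\,\Gamma(x)\qquad\text{for all }x\in\mathbb R^n_+ .
\]
Moreover, $\Gamma$ is nonincreasing in every coordinate.
\end{lemma}

\begin{proof}
Since $z<\tau^F$, uniform continuity gives $\gamma,\varepsilon>0$ with
\begin{equation}\label{eq:near}
D_i\log\pi(s,u\one)-\bar w\lambda(s)\ge2\gamma\qquad\text{if }0\le u\le s\le z\text{ and }s-u\le\varepsilon .
\end{equation}
Choose $M\ge2L+\max_{[0,z]}\lambda'/\lambda$ so large that $n\lambda(z)e^{-(M-2L)\varepsilon}\le\gamma$.

Label the firms so that $x_1\le\dots\le x_n$. If $x_1\ge z$, both sides vanish, so suppose $x_1<z$. Put $v_j=\mu(x_j)f_j(x)$. For $i<j$, the profit $\pi_j(x)$ is $\pi_i$ evaluated with coordinates $i$ and $j$ exchanged. Thus $\pi_j(x)\le e^{2L(x_j-x_i)}\pi_i(x)$, and
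\begin{equation}\label{eq:decay}
v_j\le e^{-(M-2L)(x_j-x_i)}v_i .
\end{equation}
It follows that $\Gamma(x)=v_1$ and that $v_j\lambda(x_j)$ is nonincreasing in $j$.

If $\eta>0$, the weights $w_j$ are nondecreasing in $j$ and sum to one. Chebyshev's sum inequality then gives $\sum_jv_j\lambda(x_j)w_j\le\bar w\sum_jv_j\lambda(x_j)$. If $\eta=0$, the same holds because $w_j\le1$. By \eqref{eq:slope},
\[
\sum_j\mu(x_j)D_j^+f_j(x)\ge\sum_jv_j\,[D_j\log\pi_j(x)-\bar w\lambda(x_j)].
\]
Only firms with $x_j<z$ contribute. If $x_j\le x_1+\varepsilon$, the bracket is at least $2\gamma$ by \eqref{eq:near} and log-supermodularity. Otherwise it is at least $-\lambda(z)$, and $v_j\le e^{-(M-2L)\varepsilon}v_1$ by \eqref{eq:decay}. The sum is therefore at least $2\gamma v_1-\gamma v_1$.

Finally, each $\mu(x_i)f_i(x)$ is nonincreasing in $x_{-i}$. It is nonincreasing in $x_i$ by \eqref{eq:slope}, because $M\ge L$.
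\end{proof}

\begin{lemma}[Finite variation]\label{lem:budget}
For each firm $i$ and feasible path there is a nondecreasing function $A$ with $A(0)=0$ and $A(t)\le C\min\{1,X(t)\}$ such that, whenever $x_i(s)\le z$,
\[
\int_s^\infty re^{-r(t-s)}\big|f_i(x(t))-f_i(x(s))\big|\de t\le C\int_{(s,\infty)}e^{-r(t-s)}\de A(t).
\]
\end{lemma}

\begin{proof}
Let $\zeta\le\infty$ be the first date at which $x_i=z+1$. Let $V(t)$ be the total variation of $f_i(x(\cdot))$ on $[0,t\wedge\zeta]$, and put $A(t)=V(t)+1_{\{t\ge\zeta\}}$.

Before $\zeta$, the function $f_i(x(t))-Cx_i(t)$ is nonincreasing and bounded, and $x_i(t)$ is nondecreasing and bounded. Hence $A\le C$. If $X(t)\le1$, then $t<\zeta$, and $A(t)\le CX(t)$ because $f_i$ is Lipschitz on $[0,1]^n$.

For $t\ge s$,
\[
|f_i(x(t))-f_i(x(s))|\le V(t)-V(s)+1_{\{t\ge\zeta\}}\,\bar f(z+1+t-\zeta).
\]
Integrating against $re^{-r(t-s)}$ gives at most $\int_s^\infty e^{-r(t-s)}\de V(t)+Ce^{-r(\zeta-s)}$, as required.
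\end{proof}

Now fix a Lipschitz monitoring technology, an equilibrium and $H\ge1$. Let $W=[H/3,2H/3]$ and define
\[
\kappa(t)=\int_{W\cap[0,t]}e^{-r(t-s)}\de s,\qquad
\kappa_i(t)=\int_{W\cap[0,t]}e^{-r(t-s)}(1-\dot x_i(s))\de s,
\]
\[
T_i=\int_0^\infty r\kappa_i(t)\,\mu(x_i(t))\,D_i^+f_i(x(t))\de t .
\]
The variable $T_i$ will be the direct gain from a small secret advance. Given the complete history before audit $l$, including all types and private information, let $Z_l(y)$ be the expectation of
\[
\int_{t_l}^\infty re^{-r(t-t_l)}\big[f_i(x(t))-f_i(x(t_l))\big]\de t
\]
when that audit yields $y$ and the equilibrium strategies are followed thereafter. This is defined for every $y$. By \eqref{eq:env}, $\sup_y|Z_l(y)|\le\bar Z$ whenever $x_i(t_l)\le z$, for a constant $\bar Z$. Let $\Ex_i$ condition on firm $i$ being rational.

\begin{lemma}[Incentive constraint]\label{lem:IC}
For every $q\in(0,1]$,
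\[
\Ex_i[T_i]\le C\,\cD(q)\sum_{l\ge1}\kappa(t_l)\,
\Ex_i\Big[1_{\{x_i(t_l)<z\}}\Big(1+\frac{|Z_l(y_l)|}{q}\Big)\Big].
\]
\end{lemma}

\begin{proof}
\emph{The deviation.} Firm $i$ runs a copy of its equilibrium strategy, feeds it the messages actually received, and sends the messages it prescribes. Write $x_i$ for the copy's path. The firm's true path is $x_i+h\psi$, where
\[
\psi(t)=e^{rt}\kappa_i(t)\,\mu(x_i(t)).
\]
Almost everywhere, its speed is
\[
\dot x_i\,\big[1+he^{rt}\kappa_i(t)\mu'(x_i)\big]+(1-\dot x_i)\,\big[he^{rt}1_W(t)\mu(x_i)\big].
\]
The functions $e^{rt}\kappa_i$, $e^{rt}1_W$, $\mu$ and $-\mu'$ are nonnegative and bounded uniformly over paths. For small $h>0$ both brackets lie in $[0,1]$, so the deviation is feasible.

\emph{The change in payoff.} Record play with the copy's path in place of the true one. The deviation affects the law of this record only because signal $l$ is drawn from $P_{x(t_l)+h\psi(t_l)e_i}$. Let $Q_m$ be the law, given that $i$ is rational, when only the first $m$ signals are shifted in this way. Then $Q_0$ is the equilibrium law and $Q_\infty$ is the law under the deviation. Since monitoring is Lipschitz, $Q_m$ is within $O(mh)$ of $Q_0$ in total variation. Constants in $O(\cdot)$ may depend on $H$ and on the monitoring technology.

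Let $\Pi$ and $\Pi^h$ be the realized payoffs along the recorded and true paths. Because late payoffs are uniformly small, $Q_m[\Pi]\to Q_\infty[\Pi]$. Equilibrium thus requires
\begin{equation}\label{eq:nash}
Q_\infty[\Pi^h-\Pi]+\sum_{l\ge1}\big(Q_l[\Pi]-Q_{l-1}[\Pi]\big)\le0 .
\end{equation}

Since $\psi=0$ when $x_i\ge z$, the quotient $[f_i(x+h\psi e_i)-f_i(x)]/h$ is uniformly bounded. It converges pointwise to $\psi D_i^+f_i$ as $h\downarrow0$. On every finite horizon, $Q_\infty\to Q_0$ in total variation. So the first term of \eqref{eq:nash}, divided by $h$, converges to $\Ex_i[T_i]$.

Payoffs before $t_l$ and the flow $f_i(x(t_l))$ do not depend on signal $l$. The $l$th term of the sum therefore equals
\[
e^{-rt_l}\,Q_{l-1}\big[P_{x(t_l)+h\psi(t_l)e_i}Z_l-P_{x(t_l)}Z_l\big].
\]
The expression in brackets is $O(h)$, uniformly in $l$ and the history. Replacing $Q_{l-1}$ by $Q_0$ changes the sum by $O(h^2\sum_lle^{-rt_l})=O(h^2)$.

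\emph{Sensitivity.} Scaling a test down shows that $\cD(q')\le\cD(q)(1+q'/q)$ for all $q'\in[0,1]$. Suppose $x_i(t_l)<z$ and write $x=x(t_l)$. Applying this to the tests $Z_l^+/\bar Z$ and $Z_l^-/\bar Z$ gives
\[
\limsup_{\varepsilon\downarrow0}\frac{|P_{x+\varepsilon e_i}Z_l-P_xZ_l|}{\varepsilon}\le\cD(q)\Big(2\bar Z+\frac{P_x|Z_l|}{q}\Big).
\]
Divide \eqref{eq:nash} by $h$ and let $h\downarrow0$. Fatou's lemma applies because of the uniform $O(h)$ bound. The claim follows from $e^{-rt_l}\psi(t_l)\le z\,\kappa(t_l)1_{\{x_i(t_l)<z\}}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:FA}]
By \eqref{eq:S}, $\min\{1,X\}\le C(1-S(x))$. Hence
\begin{equation}\label{eq:XR}
\Ex^*\min\{1,X(H)\}\le CR(H).
\end{equation}

\emph{Step 1: the direct gain.} Replacing $\kappa_i$ by $\kappa$ changes $T_i$ by at most
\[
C\int_0^\infty r(\kappa-\kappa_i)1_{\{x_i(t)<z\}}\de t
\le C\int_W\dot x_i(s)1_{\{x_i(s)<z\}}\de s\le C\min\{1,X(H)\}.
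\]
After this replacement, Lemma~\ref{lem:tempt} bounds the sum over firms below by
\[
\gamma\int_0^\infty r\kappa(t)\Gamma(x(t))\de t\ge\gamma\,\Gamma(x(H))\int_0^Hr\kappa(t)\de t\ge\gamma\,\Gamma(x(H))\,\frac H3(1-e^{-r/3}).
\]
With \eqref{eq:XR}, this gives
\begin{equation}\label{eq:gain}
\sum_i\Ex^*[T_i]\ge cH\,\Ex^*[\Gamma(x(H))]-CR(H).
\end{equation}

\emph{Step 2: the available incentives.} We have $\sum_l\kappa(t_l)\le|W|/(1-e^{-r\Delta})\le CH$. Put
\[
Y_i=\sum_l\kappa(t_l)1_{\{x_i(t_l)<z\}}|Z_l(y_l)| .
\]
The history defining $Z_l$ includes the types. So Jensen's inequality and Lemma~\ref{lem:budget} give $\Ex^*[Y_i]\le C\,\Ex^*\int b(t)\de A(t)$, where
\[
b(t)=\sum_{l:\,t_l<t}\kappa(t_l)e^{-r(t-t_l)}\le\int_{W\cap[0,t]}e^{-r(t-s)}\Big(1+\frac{t-s}{\Delta}\Big)\de s .
\]
This is at most $C$ for all $t$. For $t>H$ it is at most $Ce^{-rH/6}$, because then $t-s\ge H/3$ on $W$. By the bound on $A$ and \eqref{eq:XR},
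\begin{equation}\label{eq:cost}
\Ex^*[Y_i]\le C\big(R(H)+e^{-rH/6}\big).
\end{equation}

\emph{Step 3: crazy rivals.} If some rival is crazy, then $X(t)=t$. For $x_i(s)\le z$ and $t\ge s$, \eqref{eq:env} gives $f_i(x(t))\le\bar f(z+t-s)e^{-\lambda(0)(s-z)}$. Thus $\mu(x_i(s))|D_i^+f_i(x(s))|\le Ce^{-\lambda(0)s}$ for all $s$, and $|Z_l|\le Ce^{-\lambda(0)t_l}$ when $x_i(t_l)<z$. Since $\kappa\le1/r$ and $\kappa=0$ before $H/3$, on this event $|T_i|+Y_i\le Ce^{-\lambda(0)H/3}$.

\emph{Step 4: conclusion.} Given that firm $i$ is rational, all firms are rational with probability $p^{n-1}>0$. Lemma~\ref{lem:IC}, Steps 2 and 3, and $\cD(q)\le1$ yield
\[
\Ex^*[T_i]\le C\Big[H\cD(q)+\frac{R(H)+e^{-cH}}{q}\Big].
\]
Sum over $i$, combine with \eqref{eq:gain} and divide by $H$:
\[
\Ex^*[\Gamma(x(H))]\le C\Big[\cD(q)+\frac{R(H)+e^{-cH}}{qH}\Big].
\]
On the event in (FA), $\Gamma(x(H))\ge\mu(z_0)e^{-\Lambda(z_1)}\min_{[0,z_1]^n}\pi>0$. This proves (FA).
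\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:agree}]
We treat both agreements together. If $\lambda$ is bounded, enlarge $L$ so that $\lambda\le L$. Then $S(x+he_i)\ge e^{-Lh}S(x)$, a fact used only for fines. Put
\[
\theta=p^{n-1},\qquad d=\pi_i(\zero)-V_R>0,\qquad F=\theta^2d/4,\qquad\bar V=\int_0^\infty re^{-rt}\bar f(t)\de t .
\]
Require $K\ge\max\{1,r,4LV_R/(\theta d)\}$. One more requirement is added in Step~4. Then $\Delta\le1$, $e^{-r\Delta}\ge1/2$ and $(1-q)^{n-1}\ge1/2$.

Fix firm $i$ and let its rivals follow the agreement. All probabilities refer to the game in which play ignores disaster and payoffs are weighted by $S$ (Appendix~\ref{app:B}). At each audit a crazy rival is at least as likely to cause a collapse as a rational one. So as long as no rival has caused one, all rivals are rational with probability at least $\theta$. Let $J_m(h)$ be the supremum of firm $i$'s continuation payoff at $t_m$ when the agreement stands and $x_i=h$.

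\emph{Step 1: after a collapse.} By Assumption~\ref{ass:2}(i), $f_i$ is strictly increasing in $x_i$ on $[0,\min_{j\ne i}x_j]$. For $\eta=0$ this is because $w_i=0$ behind the frontier. For $\tau^F=\infty$ it was shown in the proof of Theorem~\ref{thm:floor}(ii).

At time $t$ after a collapse, every rival is at $t$ or beyond. Racing is therefore optimal for a firm at zero, whatever the rivals' types. Its payoff is at most $V_R$, with equality if all are rational. By \eqref{eq:slope}, a firm at $h$ earns at most $e^{Lh}$ times as much, for each profile of types. Let $B_m$ be the expected payoff of a firm at zero from a collapse at $t_m$, given that no rival has caused one.

\emph{Step 2: a head start is worth little.} We claim that
\begin{equation}\label{eq:J}
J_m(h)\le J_m(0)+(e^{2Lh}-1)\bar V .
\end{equation}
Take any strategy starting from $h$, with expected profits $\Pi$ and expected fines $\Phi$. We may assume $\Phi\le\Pi$, since $J_m(0)\ge0$.

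A firm at zero can run a copy of this strategy and use the same speeds. It flags the copy whenever it is itself flagged, and adds private random flags so that the copy is flagged with the correct probability. This is possible because $\chi$ is nondecreasing. It pays only when it is flagged and the copy pays. Once the copy causes a collapse, the firm reports a collapse to the copy, keeps following its speeds and pays nothing more.

The copy's history has the correct law, and the real rivals start racing no earlier than they would against the copy. So the firm's profits and fines satisfy $\bar V\ge\Pi'\ge e^{-Lh}\Pi$ and $\Phi'\le e^{Lh}\Phi$. Hence
\[
(\Pi-\Phi)-(\Pi'-\Phi')\le(e^{Lh}-e^{-Lh})\Pi\le(e^{2Lh}-1)\bar V .
\]

\emph{Step 3: the agreement is worth keeping.} Compare following the agreement from $t_m$ with a collapse at $t_m$. Let $\rho$ be the time until collapse under the former.

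If all rivals are rational, the gain in profits is $d(1-\Ex e^{-r\rho})$. Under the trigger agreement $\Ex e^{-r\rho}\le nq\sum_{l\ge1}e^{-rl\Delta}\le nq/(r\Delta)$. Under the fine agreement $\rho=\infty$. For any types, expected fines are at most $qF/(r\Delta)\le nqd/(r\Delta)$.

A crazy rival is flagged at each audit with probability at least $K\Delta$, so in its presence $\Ex\rho\le1/K$. Delaying the race by $\rho$ lowers firm $i$'s technology by at most $\rho$ and does not raise its rivals'. By \eqref{eq:slope}, it loses at most $(1-e^{-L\rho})V_R\le L\rho V_R$ in profits. In both agreements, therefore,
\[
J_m(0)-B_m\ge\theta d-\frac{nqd}{r\Delta}-\frac{LV_R}{K}\ge\frac{\theta d}{2}.
\]

\emph{Step 4: compliance is optimal.} At audit $m+1$, no rival causes a collapse with probability at least $\theta(1-q)^{n-1}\ge\theta/2$. By Step~3, causing a collapse thus costs a firm at zero at least $\theta^2d/4=F$. Paying the fine costs it $F\,\Ex[S(x(t_{m+1}))]\in[\theta F,F]$. So paying is optimal when it is possible. In both agreements, a flag lowers the value of a firm at zero by at least $\theta F$.

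Now suppose the firm advances from zero to $h\le\Delta$ between $t_m$ and $t_{m+1}$. By \eqref{eq:slope}, \eqref{eq:J}, Step~1 and the bound on $S$, there is a constant $C_1$ such that each of the following rises by at most $C_1h$: its profit over the interval, its value at $t_{m+1}$ if flagged, and its value there if not flagged. This constant does not depend on $K$, $\Delta$, $q$ or $m$. The probability of a flag rises by at least $Kh$. The net gain is at most
\[
2C_1h-e^{-r\Delta}Kh\,\theta F,
\]
which is nonpositive once we also require $K\ge4C_1/(\theta F)$. The prescribed choices thus attain the supremum in the Bellman equation at every history at which the firm has complied. Values are bounded and discounted, so following them forever is optimal.

\emph{Step 5: other histories.} After its own deviation a firm plays a best reply. One exists because messages are finite, the feasible paths on each interval form a compact set, and payoffs are continuous. Here we use that $\chi$ is continuous once the firm has left zero.

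If a firm sees a collapse that had probability zero, it believes that one rival deviated, caused the collapse, and now plays a best reply. That rival is at $t$ or beyond at time $t$ after the collapse. Otherwise, by Step~1, it would gain from replacing its path by the maximum of that path and $t$. Racing therefore remains optimal for a firm at zero.
\end{proof}

\section{Technical Details on Strategies}\label{app:B}

Signals and messages lie in standard Borel spaces, and $P_x$ is a Borel kernel. At date zero and after each audit there are finitely many rounds of communication. Each firm then chooses its path until the next audit, which is a nondecreasing $1$-Lipschitz function. Choosing it in advance is no restriction, since no message arrives between audits. The institution's rule and the firms' strategies are Borel kernels defined at all of their respective histories. Crazy firms communicate according to any fixed rule. The Ionescu--Tulcea theorem gives a unique law of play after every history, so $Z_l(y)$ is well defined and measurable.

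Disaster occurs when $S(x(t))$ first falls below an independent uniform random variable. Nothing that happens afterwards affects payoffs, so we may let play continue as if it had not occurred and weight payoffs by $S$. Conditioning on survival multiplies the probability of each history by $S$, up to normalization, and divides its continuation payoff by $S$. At any information set, a firm's true objective is therefore a positive multiple of the weighted one, and the two have the same best replies.

An equilibrium requires that no rational firm gain from changing its whole strategy. A perfect Bayesian equilibrium also requires optimality after every private history, under beliefs that follow Bayes' rule wherever it applies. The impossibility results use only the first notion, and the agreements of Proposition~\ref{prop:agree} satisfy the second.

\end{document}
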